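\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dL}{\mathrm{d}_{\mathrm{L}}}
\newcommand{\etaM}{\eta_{\mathrm{M}}}
\newcommand{\etam}{\eta_{\mathrm{m}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
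\newcommand{\cS}{\mathcal{S}_{\mathcal{I}}}
\newcommand{\wB}{\widetilde{B}}

\begin{document}

\begin{center}
{\large\bf Stability of the Free Additive Convolution by a Second Moment Argument}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{center}
\begin{minipage}{0.85\textwidth}\footnotesize
We give a one-page proof, with explicit constants, of the theorem of Bao, Erd\H{o}s and Schnelli that the subordination equations of the free additive convolution are stable in the regular bulk. The Jacobian determinant of the system equals $1-\E Z^2$ for a random variable $Z$ with $\E|Z|^2<1$, and one coefficient of one polynomial shows that $Z$ is far from being real. We also give short proofs of the two applications of the theorem: the local Lipschitz continuity of the free additive convolution, and the local law for $A+UBU^*$ down to the scale $N^{-2/3}$.
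\end{minipage}
\end{center}

\vspace{2mm}
{\footnotesize
\noindent\textit{Keywords}: Free convolution, subordination, stability, local law

\noindent\textit{AMS Subject Classification (2020)}: 46L54, 60B20}

\section{Introduction}

The free additive convolution $\mu_1\boxplus\mu_2$ is the law of a sum of two free random variables with laws $\mu_1$ and $\mu_2$. Its Stieltjes transform is computed from two subordination functions $\omega_1,\omega_2$. These were found by Voiculescu~\cite{Voi93} and Biane~\cite{Bia98}, and they were characterized by a system of two equations by Belinschi and Bercovici~\cite{BB} and by Chistyakov and G\"otze~\cite{CG}. In applications this system holds only up to an error, so one has to know that it is stable.

Kargin~\cite{Kar13,Kar15} isolated two conditions for stability: the imaginary parts of $\omega_1,\omega_2$ should be bounded below, and the Jacobian of the system should be non-degenerate. The main theorem of Bao, Erd\H{o}s and Schnelli~\cite[Theorem~2.5]{BES} states that both hold in the regular bulk. Their proof passes to the Nevanlinna representation of the reciprocal Stieltjes transforms, determines the cases of equality in two inequalities for these functions, and makes the strict inequalities uniform by compactness. An alternative based on the Schwarz--Pick lemma, for two measures with at least three points in each support, is recorded in~\cite[Section~3]{BES} and credited there to a referee. It is related to the description of $\omega_1,\omega_2$ as Denjoy--Wolff points~\cite{BB,BBH}.

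In this paper we replace these arguments by a direct computation at a single spectral parameter. Let $a$ and $b$ be \emph{classically} independent with laws $\mu_1$ and $\mu_2$, let $F=\omega_1+\omega_2-z$, and set
\[
 Z=\Big(1+\frac{F}{a-\omega_2}\Big)\Big(1+\frac{F}{b-\omega_1}\Big).
\]
The Jacobian determinant is $1-\E Z^2$, and $\E|Z|^2<1$. So the real part of the determinant is at least $2\,\E(\im Z)^2$. The numerator of $\im Z$ is a polynomial in $a,b$ with leading term $(\im F)\,a^2b$. It cannot be small if $a$ takes three values and $b$ takes two, and this is exactly the hypothesis of the theorem. No integral representation, Schwarz lemma or analysis of equality cases is needed, and the constants are explicit.

Some ingredients are borrowed. The two factors of $Z$ are the centered resolvents of Haagerup~\cite{Haa} and Lehner~\cite{Leh}, and the formula~\eqref{eq:Z} for $Z-1$ is the commutative case of Haagerup's factorization. Belinschi, Bercovici and Ho~\cite{BBH} use them, with free variables, to study the complement of the support. Our bound on $\im\omega_j$ follows the idea of~\cite[Section~3.1]{BES20}, with centered resolvents in place of Nevanlinna measures. To our knowledge, the bound on the determinant through $\E(\im Z)^2$ is new.

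We also reprove both applications given in~\cite{BES}. For the continuity of $\boxplus$ we follow Kargin~\cite{Kar13}. For the local law we use the loop equation and the approximate subordination functions of Pastur and Vasilchuk~\cite{PV} and Kargin~\cite{Kar15}. From~\cite{BES} we take the observation that the gradient of the Stieltjes transform is controlled by its imaginary part. There it is exploited by dyadic cutoffs and a probabilistic induction with $O(N^5)$ steps, in the spirit of~\cite{ESY}. We insert it instead into the Poincar\'e inequality, a standard tool for resolvent variances (see~\cite{PS}). The cutoffs then disappear, and the induction becomes the intermediate value theorem for a deterministic function. Sharper local laws were later obtained by longer arguments~\cite{BES17a,BES17b}; we do not recover those.

\subsection{Notation}
We write $z=E+\ii\eta$ for points of the upper half-plane $\C^+$. The constant $C$ may change from line to line and never depends on $z$ or $N$. The Euclidean and operator norms are $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\tr$ is the normalized trace. The L\'evy distance is $\dL$.

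\section{Main results}

\subsection{Free additive convolution}
For a probability measure $\mu$ on $\R$ and non-real $w$, put
\[
 m_\mu(w)=\int\frac{\dd\mu(x)}{x-w},\qquad F_\mu(w)=-\frac1{m_\mu(w)}.
\]
For two such measures and $w=(w_1,w_2)\in(\C^+)^2$, put
\[
 \Phi_{\mu_1,\mu_2}(w,z)=\begin{pmatrix}F_{\mu_1}(w_2)-w_1-w_2+z\\ F_{\mu_2}(w_1)-w_1-w_2+z\end{pmatrix}.
\]
By~\cite[Theorem~4.1]{BB} and~\cite[Theorem~2.1]{CG}, there is an analytic map $\omega=(\omega_1,\omega_2):\C^+\to(\C^+)^2$ such that, with $F=F_{\mu_1\boxplus\mu_2}$,
\begin{equation}\label{eq:sub}
 F(z)=F_{\mu_1}(\omega_2(z))=F_{\mu_2}(\omega_1(z))=\omega_1(z)+\omega_2(z)-z .
\end{equation}
In particular $\Phi_{\mu_1,\mu_2}(\omega(z),z)=0$.

Let $\mu_1,\mu_2$ be compactly supported and not point masses. Then $F$ extends continuously to $\R$, with values in $\C^+\cup\R\cup\{\infty\}$, by Belinschi's work~\cite{Bel06,Bel08} (see also~\cite[Section~4]{BBH}). The \emph{regular bulk} of~\cite{BES} is the interior of the support of the absolutely continuous part of $\mu_1\boxplus\mu_2$, with the zeros of $F$ and of the density removed. Since the density is $\pi^{-1}\im(-1/F)$, this is the set
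\[
 \mathcal{B}_{\mu_1\boxplus\mu_2}=\Big\{x\in\R:\ \lim_{\eta\searrow0}F(x+\ii\eta)\text{ exists and lies in }\C^+\Big\}.
\]
The continuity of $F$ serves only to unpack this definition, and Remark~\ref{rem:boundary} shows how to do without it.

\subsection{Stability result}
The Jacobian of the system at its solution, and the norm of its inverse, are
\[
 J(z)=\begin{pmatrix}-1&F'_{\mu_1}(\omega_2(z))-1\\ F'_{\mu_2}(\omega_1(z))-1&-1\end{pmatrix},\qquad \Gamma(z)=\|J(z)^{-1}\| .
\]
For an interval $\cI$, let $\cS(s,t)=\{E+\ii\eta\in\C^+:E\in\cI,\ s\le\eta\le t\}$.

\begin{theorem}[{\cite[Theorem~2.5]{BES}}]\label{thm:stab}
Let $\mu_1,\mu_2$ be compactly supported probability measures. Suppose that neither is a point mass and that one of the two supports has more than two points. Let $\cI\subset\mathcal{B}_{\mu_1\boxplus\mu_2}$ be a compact interval and let $0<\etaM<\infty$. Then there are $k>0$ and $S<\infty$ such that, for all $z\in\cS(0,\etaM)$,
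\begin{itemize}
\item[$(i)$] $\im\omega_1(z)\ge2k$ and $\im\omega_2(z)\ge2k$;
\item[$(ii)$] $\Gamma(z)\le S$.
\end{itemize}
\end{theorem}

Explicit values of $k$ and $S$ can be read off from Proposition~\ref{prop:main}. The nonlinear form of stability, \cite[Corollary~2.6]{BES}, is the case $\nu_j=\mu_j$ of Proposition~\ref{prop:pert}.

\subsection{Applications}
In both theorems below, $\mu_1,\mu_2,\cI,\etaM$ are as in Theorem~\ref{thm:stab}.

\begin{theorem}[{\cite[Theorem~2.7]{BES}}]\label{thm:cont}
There are $\delta>0$ and $C<\infty$ with the following property. If $\nu_1,\nu_2$ are any probability measures on $\R$ with $d:=\dL(\nu_1,\mu_1)+\dL(\nu_2,\mu_2)\le\delta$, then
\[
 |m_{\nu_1\boxplus\nu_2}(z)-m_{\mu_1\boxplus\mu_2}(z)|\le Cd,\qquad z\in\cS(0,\etaM).
\]
\end{theorem}

Next, let $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_i)$ be deterministic real $N\times N$ matrices with empirical spectral distributions $\mu_A,\mu_B$. Let $U$ be Haar distributed on $U(N)$ or on $O(N)$, and put
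\[
 H=A+UBU^*,\qquad G=(H-z)^{-1},\qquad m_H(z)=\tr G .
\]

\begin{theorem}[{\cite[Theorem~2.8]{BES}}]\label{thm:local}
Suppose that $\dL(\mu_A,\mu_1)+\dL(\mu_B,\mu_2)\to0$ as $N\to\infty$. Fix $\gamma>0$ and put $\etam=N^{-2/3+\gamma}$. For all $\epsilon,D>0$ and all sufficiently large $N$, with probability at least $1-N^{-D}$,
\[
 |m_H(z)-m_{\mu_A\boxplus\mu_B}(z)|\le\frac{N^\epsilon}{N\eta^{3/2}}\qquad\text{for all }z\in\cS(\etam,\etaM).
\]
\end{theorem}

\begin{remark}
The statement in~\cite{BES} imposes no bound on $\|A\|$ and $\|B\|$, although the proof given there uses one. We prove the theorem as stated. This is the only purpose of Lemma~\ref{lem:Lambda}, which is trivial for bounded matrices.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:stab} contains the whole proof of Theorem~\ref{thm:stab}. The remaining sections concern the applications: Section~\ref{sec:pert} treats perturbations of the system and proves Theorem~\ref{thm:cont}, and Section~\ref{sec:local} proves Theorem~\ref{thm:local}.

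\section{Stability of the system~\eqref{eq:sub} and proof of Theorem~\ref{thm:stab}}\label{sec:stab}

For any probability measure $\mu$ and non-real $w$, let $\xi_w(x)=1+F_\mu(w)/(x-w)$. The second summand has mean $-1$ under $\mu$, so partial fractions give
\begin{equation}\label{eq:cov}
 \int\xi_w\xi_{w'}\,\dd\mu=F_\mu(w)F_\mu(w')\,\frac{m_\mu(w)-m_\mu(w')}{w-w'}-1=\frac{F_\mu(w)-F_\mu(w')}{w-w'}-1 .
\end{equation}
Letting $w'\to w$, or taking $w'=\overline w$, we get
\begin{equation}\label{eq:mom}
 \int\xi_w^2\,\dd\mu=F_\mu'(w)-1,\qquad \int|\xi_w|^2\,\dd\mu=\frac{\im F_\mu(w)}{\im w}-1 .
\end{equation}

For compactly supported $\mu$, let $\sigma_n(\mu)$ be the minimum of $\int|p|^2\dd\mu$ over monic complex polynomials $p$ of degree $n$. It is positive when the support of $\mu$ has more than $n$ points, and $\sigma_1(\mu)$ is the variance of $\mu$. By scaling,
\begin{equation}\label{eq:poly}
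 \int|c\,x^n+\text{lower order terms}|^2\,\dd\mu(x)\ge|c|^2\sigma_n(\mu).
\end{equation}

\begin{proposition}\label{prop:main}
Let $\mu_1,\mu_2$ be supported in $[-L,L]$, with $\sigma:=\min\{\sigma_1(\mu_1),\sigma_1(\mu_2)\}>0$ and $\sigma_2(\mu_1)>0$. For any $z\in\C^+$, writing $F=F(z)$ and $R=2L+|F|$, we have
\[
 |\omega_j(z)|\le R,\qquad \im\omega_j(z)\ge\frac{\sigma}{2R^2}\,\im F,\qquad \Gamma(z)\le\frac{R^{10}}{\sigma^2\,\sigma_2(\mu_1)\,(\im F)^2}.
\]
\end{proposition}

\begin{proof}
Let $a,b$ be independent with laws $\mu_1,\mu_2$. Since $1/|F|=|\E(a-\omega_2)^{-1}|$, the point $\omega_2$ lies within distance $|F|$ of $[-L,L]$. The same holds for $\omega_1$. Thus $|\omega_j|$, $|a-\omega_2|$ and $|b-\omega_1|$ are at most $R$. Put
\[
 \xi_1=1+\frac{F}{a-\omega_2},\qquad \xi_2=1+\frac{F}{b-\omega_1},\qquad p_j=\E|\xi_j|^2 .
\]
By~\eqref{eq:mom} and~\eqref{eq:sub}, the off-diagonal entries of $J$ are $\E\xi_1^2$ and $\E\xi_2^2$, and
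\begin{equation}\label{eq:p}
 p_1=\frac{\im\omega_1-\eta}{\im\omega_2},\qquad p_2=\frac{\im\omega_2-\eta}{\im\omega_1},\qquad\text{so that}\qquad p_1p_2<1 .
\end{equation}

\emph{Step 1. The imaginary parts.} The numerator of $\xi_2$ is monic of degree one in $b$, so $p_2\ge\sigma/R^2$ by~\eqref{eq:poly}. Hence $p_1\le R^2/\sigma$ by~\eqref{eq:p}. Using~\eqref{eq:mom}, $\sigma\le R^2$ and symmetry, we get
\begin{equation}\label{eq:step1}
 \frac{\im F}{\im\omega_2}=1+p_1\le\frac{2R^2}{\sigma},\qquad \frac{\im F}{\im\omega_1}=1+p_2\le\frac{2R^2}{\sigma}.
\end{equation}

\emph{Step 2. The determinant.} Let $Z=\xi_1\xi_2$. By independence, $\det J=1-\E Z^2$ and $\E|Z|^2=p_1p_2<1$. Therefore
\[
 \re\det J=1-\E|Z|^2+2\,\E(\im Z)^2\ge2\,\E(\im Z)^2 .
\]
Multiplying out and using $\omega_1+\omega_2-F=z$, we find
\begin{equation}\label{eq:Z}
 Z=1+\frac{F\,(a+b-z)}{(a-\omega_2)(b-\omega_1)} .
\end{equation}
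Thus $\im Z=P/(|a-\omega_2|^2|b-\omega_1|^2)$, where
\[
 P=\im\big[F\,(a+b-z)(a-\overline{\omega_2})(b-\overline{\omega_1})\big].
\]
This is a polynomial of degree at most two in $a$, and the coefficient of $a^2$ is $(\im F)\,b-\im(F\overline{\omega_1})$. Applying~\eqref{eq:poly} first in $a$ and then in $b$ gives $\E P^2\ge\sigma_2(\mu_1)\,\sigma\,(\im F)^2$. Hence
\[
 |\det J|\ge2R^{-8}\,\sigma_2(\mu_1)\,\sigma\,(\im F)^2 .
\]
The adjugate of $J$ has norm at most $1+\max_jp_j\le2R^2/\sigma$, and the bound on $\Gamma$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By symmetry we may assume that the support of $\mu_1$ has more than two points. On the closure of $\cS(0,\etaM)$ the function $F$ is continuous with values in $\C^+$. So $|F|$ is bounded above and $\im F$ is bounded away from zero, and Proposition~\ref{prop:main} gives $(i)$ and $(ii)$.
\end{proof}

\begin{remark}\label{rem:boundary}
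The continuity of $F$ up to the real line need not be cited. Differentiating~\eqref{eq:sub} gives $J\omega'=-(1,1)^\top$, whence $|F'|\le2\Gamma+1$. Suppose only that $F(x+\ii\eta)\to F_0\in\C^+$ as $\eta\searrow0$, and put $r=\im F_0/2$. By Proposition~\ref{prop:main} there is $C$ such that $|F'(z)|\le C$ whenever $|F(z)-F_0|\le r$. Choose $z_0=x+\ii\eta_0$ with $\eta_0<r/(4C)$ and $|F(z_0)-F_0|<r/2$. Then $|F-F_0|<r$ along every segment in $\C^+$ that starts at $z_0$ and is shorter than $r/(2C)$. These segments cover a half-disc around $x$. Covering $\cI$ by finitely many such half-discs gives the two bounds on $F$ used above.
\end{remark}

\section{Perturbations of the system and proof of Theorem~\ref{thm:cont}}\label{sec:pert}

For probability measures $\nu_1,\nu_2$ we abbreviate $\Phi_\nu=\Phi_{\nu_1,\nu_2}$ and write $\omega^\nu$ for their subordination functions. We begin with the well-known uniqueness of the solution at a fixed $z$.

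\begin{lemma}\label{lem:unique}
For $z\in\C^+$, the only zero of $\Phi_\nu(\cdot,z)$ in $(\C^+)^2$ is $\omega^\nu(z)$.
\end{lemma}

\begin{proof}
Let $w,w'$ be zeros. Define $p_j$ and $p_j'$ by~\eqref{eq:p}, with $w$ and $w'$ in place of $\omega$. Subtract the equations and use~\eqref{eq:cov}, \eqref{eq:mom} and Cauchy--Schwarz to get
\[
 |w_1-w_1'|^2\le p_1p_1'\,|w_2-w_2'|^2,\qquad |w_2-w_2'|^2\le p_2p_2'\,|w_1-w_1'|^2 .
\]
Since $p_1p_2<1$ and $p_1'p_2'<1$, we have $w=w'$.
\end{proof}

Let $d=\dL(\nu_1,\mu_1)+\dL(\nu_2,\mu_2)$. The distribution functions of $\nu_j$ and $\mu_j$ differ at $x$ by at most $d+\mu_j([x-d,x+d])$. Integration by parts therefore gives $|\int f\,\dd(\nu_j-\mu_j)|\le d\,(\|f'\|_{L^1}+2\|f'\|_{L^\infty})$ for smooth $f$. Take $f(x)=(x-w)^{-1}$ and $f(x)=(x-w)^{-2}$. On any compact $\cK\subset\C^+$ the function $|m_{\mu_j}|$ is bounded below, so for small $d$ we obtain
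\begin{equation}\label{eq:levy}
 |m_{\nu_j}-m_{\mu_j}|+|F_{\nu_j}-F_{\mu_j}|+|F'_{\nu_j}-F'_{\mu_j}|\le C_{\cK}\,d\qquad\text{on }\cK .
\end{equation}

\begin{proposition}\label{prop:pert}
In the setting of Theorem~\ref{thm:stab} there are $\rho\in(0,k]$, $\delta>0$ and $C<\infty$ such that the following holds if $d\le\delta$ and $z\in\cS(0,\etaM)$. We have $\|\omega^\nu(z)-\omega(z)\|\le Cd\le\rho/4$, and
\begin{equation}\label{eq:pert}
 \|w-\omega^\nu(z)\|\le2S\,\|\Phi_\nu(w,z)\|\qquad\text{whenever }\|w-\omega(z)\|\le\rho .
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:stab}$(i)$ and the bound $|\omega_j|\le R$, the balls of radius $k$ around the points $\omega(z)$ lie in $\cK^2$ for one compact $\cK\subset\C^+$. On $\cK$ we have~\eqref{eq:levy}, and $F''_{\mu_j}$ is bounded. So for small $\rho$ and $\delta$, the Jacobian of $\Phi_\nu(\cdot,z)$ is within $1/(2S)$ of $J(z)$ on the closed ball of radius $\rho$ around $\omega(z)$.

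The map $T(w)=w-J(z)^{-1}\Phi_\nu(w,z)$ is then $\frac12$-Lipschitz on this ball. By~\eqref{eq:levy} it moves the center by at most $Cd$, so for small $\delta$ it maps the ball into itself. Its fixed point is $\omega^\nu(z)$ by Lemma~\ref{lem:unique}, and
\[
 \|w-\omega^\nu(z)\|\le2\|w-T(w)\|\le2S\|\Phi_\nu(w,z)\| .
\]
Taking $w=\omega(z)$, and decreasing $\delta$ if necessary, gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Stieltjes transforms are $k^{-2}$-Lipschitz on $\{\im w\ge k\}$. By~\eqref{eq:sub}, \eqref{eq:levy} and Proposition~\ref{prop:pert},
\[
 |m_{\nu_1\boxplus\nu_2}(z)-m_{\mu_1\boxplus\mu_2}(z)|=|m_{\nu_1}(\omega_2^\nu)-m_{\mu_1}(\omega_2)|\le k^{-2}|\omega^\nu_2-\omega_2|+Cd\le Cd .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{Outline of proof}
Throughout this section $N$ is large, $\nu=(\mu_A,\mu_B)$, and $z\in\cS(\etam,\etaM)$. Put
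\[
 \wB=UBU^*,\qquad M(z)=\E m_H(z),\qquad \Psi=\frac1{N\eta^{3/2}}\le N^{-3\gamma/2}.
\]
Following~\cite{PV,Kar15}, define the deterministic continuous functions
\begin{equation}\label{eq:w}
 w_1(z)=z-\frac{\E\tr AG}{M},\qquad w_2(z)=z-\frac{\E\tr\wB G}{M}.
\end{equation}
Since $\tr AG+\tr\wB G=1+zm_H$, they satisfy
\begin{equation}\label{eq:wsum}
 w_1+w_2-z=-\frac1M,\qquad 1+w_2M=\E\tr AG .
\end{equation}
We first prove a variance bound that needs no a priori information on $m_H$. It implies that $w=(w_1,w_2)$ solves the subordination system up to $O(\Psi)$ as long as $w$ stays in a compact subset of $(\C^+)^2$. Proposition~\ref{prop:pert} then prevents $w$ from leaving such a set. Fluctuations are treated last.

\subsection{Variance estimate}
Multiplying $U$ by a scalar phase, or changing the sign of one column, does not change $\wB$. So we may take $U$ Haar distributed on $SU(N)$ or $SO(N)$. On these groups every $C^1$ function $f$ satisfies the Poincar\'e inequality
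\begin{equation}\label{eq:PI}
 \Var f:=\E|f-\E f|^2\le\frac CN\,\E\|\nabla f\|^2 .
\end{equation}
Here $\|\nabla f(U)\|$ is the supremum of $|\partial_tf(\mathrm{e}^{tY}U)|$ at $t=0$ over $Y$ in the Lie algebra with $\|Y\|_2=1$. This follows from the logarithmic Sobolev inequality in~\cite[Theorem~5.16]{Mec}.

Choose $L$ with $\mu_1,\mu_2$ supported in $[-L+1,L-1]$. Write $A=A_0+A_1$, where $A_1$ keeps the entries of modulus greater than $L$. Split $B$, and with it $\wB$, in the same way. The ranks of $A_1$ and $B_1$ are $o(N)$. Let $\Lambda=\Lambda(U)\ge1$ be the smallest number such that
\[
 \|Ax\|+\|\wB x\|\le\Lambda\,(\|Hx\|+\|x\|),\qquad x\in\C^N .
\]

\begin{lemma}\label{lem:Lambda}
There is $C_0$ such that $\P(\Lambda>\lambda)\le(C_0/\lambda)^{N/2}$ for all $\lambda\ge C_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker A_1$. Let $s$ be the minimum of $\|\Pi Uy\|$ over unit vectors $y$ in the range of $B_1$, with $s=1$ if $B_1=0$. Then
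\[
 s\|\wB_1x\|\le\|\Pi\wB_1x\|=\|\Pi(A_1+\wB_1)x\|\le\|Hx\|+2L\|x\| .
\]
Since also $\|Ax\|\le\|Hx\|+\|\wB x\|$, we get $\Lambda\le C/s$.

Let $\beta=2$ in the unitary case. In the orthogonal case let $\beta=1$; there it suffices to consider real $y$. We have $\operatorname{rank}\Pi\ge3N/4$ and $\operatorname{rank}B_1\le N/4$. Let $t\le1/10$. For fixed $y$ the vector $Uy$ is uniform on the sphere, and
\[
 \P(\|\Pi Uy\|<2t)\le(2t)^{3\beta N/4}\,2^{\beta N/2}.
\]
Indeed, the corresponding sector of the unit ball lies in $\{\|\Pi x\|\le2t,\ \|(1-\Pi)x\|\le1\}$, and a product of two unit balls lies in the ball of radius $\sqrt2$. A union bound over a $t$-net of at most $(3/t)^{\beta N/4}$ vectors $y$ gives $\P(s<t)\le(10t)^{N/2}$.
\end{proof}

In particular, each fixed moment of $\Lambda$ is bounded uniformly in $N$. Splitting at $\Lambda=2C_0$ and using $\im m_H\le1/\eta\le N$ on the tail, we also get
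\begin{equation}\label{eq:LamIm}
 \E\big[\Lambda^4(1+\im m_H)\big]\le C(1+\im M).
\end{equation}

\begin{lemma}\label{lem:var}
If $Q$ is deterministic and diagonal with $|Q_{ii}|\le1+|a_i|$, then
\begin{equation}\label{eq:var}
 \|\nabla\tr QG\|^2\le CN\Psi^2\Lambda^4(1+\im m_H),\qquad \Var(\tr QG)\le C\Psi^2(1+\im M).
\end{equation}
\end{lemma}

\begin{proof}
As $HG=1+zG$, we have $\|QGx\|+\|\wB Gx\|\le C\Lambda(\|x\|+\|Gx\|)$. Together with $\|G\|\le1/\eta$, $\|G\|_2^2=N\im m_H/\eta$ and $\eta\le\etaM$, this gives
\begin{equation}\label{eq:norms}
 \|QG\|+\|\wB G\|\le\frac{C\Lambda}\eta,\qquad \|QG\|_2^2\le\frac{C\Lambda^2N}{\eta}(1+\im m_H).
\end{equation}
Taking adjoints, the same bounds hold for $GQ$ and $G\wB$. The derivative of $\tr QG$ in the direction $Y$ is $-\tr(QG[Y,\wB]G)=-\tr(Y[\wB,GQG])$. Hence
\[
 \|\nabla\tr QG\|\le N^{-1}\big(\|\wB G\|\,\|QG\|_2+\|GQ\|_2\,\|G\wB\|\big),
\]
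which proves the first bound. The second follows from~\eqref{eq:PI} and~\eqref{eq:LamIm}.
\end{proof}

\begin{lemma}\label{lem:loop}
For each compact $\cK\subset\C^+$ there is $C$ such that $w(z)\in\cK^2$ implies
\[
 |M-m_{\mu_A}(w_2)|+\|\Phi_\nu(w(z),z)\|\le C\Psi .
\]
\end{lemma}

\begin{proof}
Invariance of the Haar measure gives $\E\,G[Y,\wB]G=0$ for $Y$ in the Lie algebra, hence for $Y$ in its complex span. As $G[Y,H]G=[G,Y]$, this says that $\E[G,Y]=\E\,G[Y,A]G$. Put $\kappa=0$ in the unitary case and $\kappa=1$ in the orthogonal case. For $i\ne j$, take $Y=e_ie_j^*-\kappa\,e_je_i^*$ and read off the $(i,j)$ entry:
\[
 \E\big[G_{ii}-G_{jj}+(a_i-a_j)(G_{ii}G_{jj}+\kappa\,G_{ij}^2)\big]=0 .
\]
This also holds for $i=j$. Let $Q=(A-w_2)^{-1}$, so that $\|Q\|\le C$ and $QA=1+w_2Q$. Multiplying by $Q_{ii}/N^2$ and summing over $i,j$ gives
\[
 \E\big[m_H^2-m_{\mu_A}(w_2)\,m_H+(\tr QG)(1+w_2m_H-\tr AG)\big]=-\frac{\kappa}{N^2}\,\E\sum_{i,j}Q_{ii}[A,G]_{ij}G_{ij}.
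\]
The factor $1+w_2m_H-\tr AG$ has mean zero by~\eqref{eq:wsum}. So by Lemma~\ref{lem:var} and Cauchy--Schwarz, the left side equals $M(M-m_{\mu_A}(w_2))$ up to an error of at most $C\Psi^2(1+\im M)$. By~\eqref{eq:norms} and~\eqref{eq:LamIm}, the modulus of the right side is at most
\[
 CN^{-2}\,\E\big[\|[A,G]\|_2\|G\|_2\big]\le\frac{C(1+\im M)}{N\eta}\le C\Psi(1+\im M).
\]
By~\eqref{eq:wsum} we have $1/|M|\le C$, so $1+\im M\le C|M|$. Dividing by $|M|$ yields $|M-m_{\mu_A}(w_2)|\le C\Psi$.

By~\eqref{eq:levy}, $1/|m_{\mu_A}(w_2)|\le C$. The first component of $\Phi_\nu(w,z)$ equals $1/M-1/m_{\mu_A}(w_2)$ and is therefore $O(\Psi)$. For the second component, apply the same argument to $U^*HU=B+U^*AU$.
\end{proof}

\subsection{Continuity argument}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Enlarging $\etaM$, we may assume that $\etaM\ge16L+\max_{E\in\cI}|E|$.

\emph{Step 1. Initial bound.} Let $\eta=\etaM$. Since $A_1$ has rank $o(N)$, \eqref{eq:norms} gives
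\[
 |\E\tr AG|\le L/\eta+o(1)\,\E\|AG\|\le2L/\eta ,
\]
and the same bound holds for $\E\tr\wB G$. Thus $|1+zM|\le4L/\eta\le1/4$. As $|z|\le2\eta$, we get $|M|\ge1/(4\eta)$, and~\eqref{eq:w} gives $|w_j-z|\le8L\le\eta/2$. So $w(z)$ lies in a fixed compact subset of $(\C^+)^2$.

By Lemma~\ref{lem:loop} and~\eqref{eq:levy}, $\Phi_{\mu_1,\mu_2}(w(z),z)\to0$ uniformly in $E\in\cI$. Along any sequence $z=z_N\in\cI+\ii\etaM$, every limit point of $(w(z),z)$ is then of the form $(\omega(z_*),z_*)$ by Lemma~\ref{lem:unique}. Hence $\|w(z)-\omega(z)\|\to0$ uniformly on $\cI+\ii\etaM$.

\emph{Step 2. The expectation.} Let $\rho$ be as in Proposition~\ref{prop:pert}. Wherever $\|w-\omega\|\le\rho$, Lemma~\ref{lem:loop} and Proposition~\ref{prop:pert} give
\begin{equation}\label{eq:trap}
 \|w-\omega^\nu\|\le C\Psi,\qquad\text{and hence}\qquad \|w-\omega\|\le C\Psi+\rho/4\le\rho/2 .
\end{equation}
For fixed $E$, the continuous function $\eta\mapsto\|w-\omega\|$ on $[\etam,\etaM]$ thus omits the interval $(\rho/2,\rho]$. By Step~1 it is at most $\rho$ at $\etaM$. So it is at most $\rho/2$ everywhere, and~\eqref{eq:trap} holds on all of $\cS(\etam,\etaM)$. Since $m_{\mu_A\boxplus\mu_B}=m_{\mu_A}(\omega_2^\nu)$, we conclude that
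\begin{equation}\label{eq:mean}
 |M-m_{\mu_A\boxplus\mu_B}|\le|M-m_{\mu_A}(w_2)|+k^{-2}|w_2-\omega_2^\nu|\le C\Psi .
\end{equation}
In particular $|M|\le C$.

\emph{Step 3. The fluctuation.} Let $X=m_H-M$ and $x_p=(\E|X|^p)^{1/p}$. Lemma~\ref{lem:var} now gives $x_2\le C\Psi$ and $\|\nabla X\|^2\le CN\Psi^2\Lambda^4(1+|X|)$. For $p\ge2$, apply~\eqref{eq:PI} to $|X|^p$ and use H\"older's inequality with the moment bounds on $\Lambda$:
\[
 x_{2p}^{2p}\le x_p^{2p}+C_p\Psi^2\big(x_{2p}^{2p-2}+x_{2p}^{2p-1}\big).
\]
Since $\Psi\le1$, this implies $x_{2p}\le C_p(x_p+\Psi)$. By induction, $x_p\le C_p\Psi$ for every power $p$ of two.

By Markov's inequality and~\eqref{eq:mean}, the asserted bound fails at a given $z$ with probability smaller than any fixed power of $1/N$. Take a union bound over a grid of mesh $N^{-4}$. Both Stieltjes transforms are $N^2$-Lipschitz on $\cS(\etam,\etaM)$ and $\Psi\ge1/(CN)$, so after adjusting $\epsilon$ the bound extends to the whole domain.
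\end{proof}

\end{document}
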